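\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{rem}[dfn]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\Y}{{\bf Y}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title{Type-I blow-up for autonomous ODEs without hyperbolicity:\\
dynamical correspondence and optimal decay of residual terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the balance law of an asymptotically quasi-homogeneous ODE in $\R^n$ decides the existence of type-I blow-up solutions.
If the residual terms are smaller than the principal part by a power of the radius $r$, as they are for polynomial systems, then type-I blow-up occurs if and only if the balance law has a compact invariant set.
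No hyperbolicity is assumed.
For $n\geq 4$, no slower monotone decay suffices.
For $n\leq 3$, the exact condition is decay of order $o((\ln r)^{-2(n-1)})$.
We also extend the correspondence between the balance law and dynamics at infinity from equilibria and periodic orbits to all compact invariant sets.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider the Cauchy problem
\begin{equation}
\label{ODE}
\y'=\frac{d\y}{dt}=f(\y),\qquad \y(t_0)=\y_0\in\R^n,
\end{equation}
with maximal existence time $t_{\max}$.
When $t_{\max}<\infty$, the solution \emph{blows up}, and we write $\theta(t)=t_{\max}-t$.
We assume that $f$ is the sum of a quasi-homogeneous part $f_{\alpha,k}$, of type $\alpha$ and order $k+1$, and a residual part $f_{\rm res}$ which is of lower order at infinity.
Scaling then suggests the size $\theta(t)^{-\alpha_i/k}$ for $y_i(t)$.
A blow-up with this rate is said to be of \emph{type I}.

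Such solutions have been described in two ways.
Matsue \cite{Mat2018} compactifies the phase space and obtains them from hyperbolic equilibria and periodic orbits on the boundary, the \emph{horizon}.
Asai, Kodani, Matsue, Ochiai and Sasaki \cite{asym1} expand them asymptotically, starting from a root $\Y_0$ of the \emph{balance law} and the Jacobian matrix $A$ at this root.
Kodani, Matsue, Ochiai and Takayasu \cite{asym2} identify the two descriptions at equilibria, including their eigenstructures.
They deduce that $\Y_0$ generates a blow-up solution if $A$ is hyperbolic and if, after rescaling, $f_{\rm res}$ and its derivatives decay like $r^{-1-\epsilon}$, where $r$ is the quasi-homogeneous radius \cite[Assumption 3.9, Theorems 3.20 and 3.21]{asym2}.
They also show that the stable manifold at infinity has one more dimension than the stable subspace of $A$ \cite[Theorem 3.22]{asym2}.

Matsue has since treated normally hyperbolic manifolds on the horizon \cite{MatNHIM} and nonautonomous systems \cite{MatNonaut}.
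Most recently, he has extended the correspondence and the existence criterion to periodic solutions of the balance law, viewed as a differential equation \cite{MatOsc}.
All these criteria are sufficient conditions, and they rest on some form of hyperbolicity.

\bigskip
We ask whether \emph{the balance law alone decides the existence of type-I blow-up}.
The answer depends on the relative size $\omega(\ln r)$ of $f_{\rm res}$, and we find the exact threshold in every dimension.
\begin{itemize}
\item Compact invariant sets of the balance law correspond one-to-one to compact invariant sets on the horizon with positive mean radial growth.
Their Lyapunov exponents correspond as well (Theorems \ref{thm-sets} and \ref{thm-exponents}).
\item Suppose that $\omega(\ln r)=r^{-\epsilon}$ for some $\epsilon>0$.
Then, for any ergodic measure on such a set, almost every solution of the balance law is the profile of a blow-up solution (Theorem \ref{thm-power}).
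``Almost every'' cannot be replaced by ``every'' (Proposition \ref{prop-every}).
\item A root or a periodic orbit generates a blow-up solution as soon as $\omega(\ell)=o(\ell^{-2m})$, where $m\geq0$ is the size of its largest neutral Jordan block (Theorem \ref{thm-log}).
This is optimal for each $m$ (Proposition \ref{prop-Jordan}).
\item Our main result is Theorem \ref{thm-main}.
Type-I blow-up is equivalent to the existence of a compact invariant set of the balance law, for all $f$ with a given monotone rate $\omega$, \emph{if and only if}
\begin{equation}
\label{threshold}
\begin{cases}
\omega(\ell)=o(\ell^{-2(n-1)}) & \text{when } n\leq 3,\\
\omega(\ell)=O(e^{-\epsilon\ell})\ \text{ for some }\epsilon>0 & \text{when } n\geq 4.
\end{cases}
\end{equation}
For any other rate there is a smooth $f$ whose principal part has type-I blow-up solutions, while all solutions of (\ref{ODE}) are bounded.
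\end{itemize}
No decay of the derivatives of $f_{\rm res}$ is required.

\bigskip
Section \ref{sec-prelim} fixes the setting, and Section \ref{sec-corr} establishes the correspondence.
Section \ref{sec-exist} contains the existence theorems and the main result.
The examples in Section \ref{sec-ex} prove optimality.

\begin{rem}[Relation to Lyapunov's first method]\rm
For \emph{roots} of the balance law and smooth systems with quasi-homogeneous expansions, existence without hyperbolicity goes back to Kozlov and Furta \cite{KF1995,KF2013}.
For a class of polynomial systems, Goriely and Hyde \cite{GH2000} characterize blow-up of the general solution through local series.
Drivas and Mailybaev \cite{DM} use mean radial growth on attractors to detect singularities of exactly homogeneous systems.

Our analytic tools are classical: the Lyapunov--Perron integral equation and Oseledets' theorem (see \cite{BP2002}).
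Theorem \ref{thm-power} is modeled on the use of Pesin stable manifolds transverse to an invariant submanifold, familiar from riddled basins \cite{AYYK1992}.
To our knowledge, the criterion for general invariant sets and the exact thresholds are new.
\end{rem}

\section{Preliminaries: the horizon and the balance law}
\label{sec-prelim}

\subsection{Asymptotically quasi-homogeneous vector fields}

Fix $k>0$ and a nonzero vector $\alpha=(\alpha_1,\ldots,\alpha_n)$ of nonnegative integers.
Let $\Lambda={\rm diag}(\alpha_1,\ldots,\alpha_n)$, let $c$ be the least common multiple of the nonzero $\alpha_i$, and put
\[
p(\y)=\Big(\sum_{\alpha_i>0}y_i^{2c/\alpha_i}\Big)^{1/2c},\qquad
\Omega=\{p>0\},\qquad \E=\{p=1\}.
\]
We have $p(r^\Lambda\y)=rp(\y)$ and $\nabla p(\y)^T\Lambda\y=p(\y)$.
The map $(r,\x)\mapsto r^\Lambda\x$ is a diffeomorphism from $(0,\infty)\times\E$ onto $\Omega$.
The \emph{horizon} $\E$ is diffeomorphic to $S^{l-1}\times\R^{n-l}$, where $l$ is the number of positive $\alpha_i$.
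In particular, it embeds in $S^{n-1}$ as an open subset.

\begin{dfn}\rm
A \emph{rate} is a nonincreasing function $\omega:[0,\infty)\to(0,\infty)$ tending to $0$.
It is a \emph{power rate} if $\omega(\ell)=O(e^{-\epsilon\ell})$ for some $\epsilon>0$.
The class $\Q(\omega)$ consists of the $C^1$ vector fields $f=f_{\alpha,k}+f_{\rm res}$ on $\R^n$ such that $f_{\alpha,k}$ is continuous on $\R^n$ and $C^2$ on $\Omega$, and
\begin{align}
\notag
f_{\alpha,k}(r^\Lambda\y)&=r^{kI+\Lambda}f_{\alpha,k}(\y)\qquad (r>0),\\
\label{res}
r^{-(kI+\Lambda)}f_{\rm res}(r^\Lambda\x)&=O(\omega(\ln r))\qquad (r\to\infty),
\end{align}
the latter uniformly for $\x$ in compact subsets of $\E$.
\end{dfn}

Asymptotic quasi-homogeneity amounts to (\ref{res}) for some rate.
Asymptotically quasi-homogeneous polynomial fields have a power rate, and so do the fields satisfying \cite[Assumption 3.9]{asym2}.
Throughout, $f\in\Q(\omega)$, and $C$ denotes constants which may change from line to line.

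\subsection{Dynamics at infinity}

For $(\x,\ell)\in\Omega\times\R$, put $\tilde f=e^{-\ell(kI+\Lambda)}f(e^{\ell\Lambda}\x)$ and consider
\begin{equation}
\label{polar}
\dot\x=\tilde f-\frac{\nabla p(\x)^T\tilde f}{p(\x)}\Lambda\x,\qquad
\dot\ell=\frac{\nabla p(\x)^T\tilde f}{p(\x)},\qquad \dot{}=\frac{d}{d\tau}.
\end{equation}
This system conserves $p(\x)$, and $\y=e^{\ell\Lambda}\x$ solves (\ref{ODE}) in the time $dt=e^{-k\ell}d\tau$.
As $\ell\to\infty$, the system on $\E\times\R$ tends to $\dot\x=g_\E(\x)$, $\dot\ell=G(\x)$, where
\[
G(\x)=\nabla p(\x)^Tf_{\alpha,k}(\x),\qquad g_\E(\x)=f_{\alpha,k}(\x)-G(\x)\Lambda\x .
\]
We call the flow $\varphi_\tau$ of $g_\E$ the \emph{horizon flow}.

The desingularized vector field $g$ of \cite{asym2}, defined on $\{p\leq1\}$, restricts to $g_\E$ on $\E$.
Along its trajectories, $z=1-p^{2c}$ satisfies
\begin{equation}
\label{normal}
\dot z=-\tilde G(\x)z,
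\end{equation}
where $\tilde G$ is continuous and equals $G$ on $\E$ \cite[Lemma 2.14]{asym2}.

\subsection{Type-I blow-up}

For a blow-up solution, set $s=-\ln\theta(t)$ and $\Y(s)=\theta(t)^{\Lambda/k}\y(t)$.
Then
\begin{equation}
\label{rescaled}
\frac{d\Y}{ds}=F(\Y)+R(s,\Y),\qquad F(\Y)=-\frac1k\Lambda\Y+f_{\alpha,k}(\Y),
\end{equation}
where $R(s,\Y)=e^{-s(I+\Lambda/k)}f_{\rm res}(e^{s\Lambda/k}\Y)$.
By (\ref{res}), on each compact subset of $\Omega$ and for large $s$,
\begin{equation}
\label{R}
|R(s,\Y)|\leq C\omega(s/k-C).
\end{equation}

\begin{dfn}\rm
The blow-up is of \emph{type I} if $\Y(s)$ stays in a compact subset of $\Omega$ for large $s$.
Its \emph{limit set} is the set of accumulation points of $\Y(s)$ as $s\to\infty$.
As in \cite{MatOsc}, the \emph{balance law} is the equation $d\Y/ds=F(\Y)$, which we always consider on $\Omega$.
A \emph{root} is a zero $\Y_0\in\Omega$ of $F$, and its \emph{blow-up power-determining matrix} is $A=DF(\Y_0)$.
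\end{dfn}

If all $\alpha_i$ are positive, type I simply means $p(\y(t))=O(\theta(t)^{-1/k})$.
Indeed, the reverse bound is automatic, because $(p(\y)^{-k})'$ is bounded for large $\y$.

Any solution of (\ref{rescaled}) on a half-line $[T,\infty)$ with values in a compact subset of $\Omega$ gives a type-I blow-up solution $\y=e^{s\Lambda/k}\Y(s)$, $t=t_{\max}-e^{-s}$.
By an invariant set we mean a nonempty union of orbits defined for all real times.

\begin{lem}[cf. \cite{Markus1956}]
\label{lem-limit}
The limit set of a type-I blow-up solution is a compact invariant set of the balance law.
\end{lem}

\begin{proof}
If $s_j\to\infty$, the functions $\Y(s_j+\cdot)$ are equicontinuous on bounded intervals.
By (\ref{R}), any locally uniform limit solves the balance law on $\R$, and it takes its values in the limit set.
\end{proof}

\section{Correspondence between the balance law and dynamics at infinity}
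\label{sec-corr}

\subsection{Invariant sets of the balance law and on the horizon}

\begin{lem}
\label{lem-skew}
Write $\Y=u^{\Lambda/k}\x$ with $u=p(\Y)^k$ and $\x\in\E$.
In the time $d\tau=u\,ds$, the balance law reads
\begin{equation}
\label{skew}
\dot\x=g_\E(\x),\qquad \dot u=kG(\x)u-1 .
\end{equation}
\end{lem}

\begin{proof}
After multiplication by $u^{-\Lambda/k}$, the balance law becomes
\[
\frac{1}{ku}\frac{du}{ds}\Lambda\x+\frac{d\x}{ds}=uf_{\alpha,k}(\x)-\frac1k\Lambda\x .
\]
Applying $\nabla p(\x)^T$ gives $du/ds=u(kGu-1)$.
Substituting this back gives $d\x/ds=ug_\E(\x)$.
\end{proof}

Along periodic orbits, the linear equation for $u$ is due to Matsue \cite{MatOsc}.

\begin{dfn}\rm
For a compactly supported invariant probability measure $\mu$ of the horizon flow, put $C_\mu=\int G\,d\mu$.
A compact invariant set $K\subset\E$ is \emph{expanding} if $C_\mu>0$ for every such $\mu$ supported in $K$.
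\end{dfn}

Equivalently, there are constants $\gamma,C>0$ such that
\begin{equation}
\label{uniform}
\int_0^\tau G(\varphi_\sigma\x)\,d\sigma\geq\gamma\tau-C\qquad(\x\in K,\ \tau\geq0).
\end{equation}
Indeed, integrating (\ref{uniform}) against $\mu$ gives $C_\mu\geq\gamma$.
Conversely, suppose that for every $\tau>0$ the integral is nonpositive for some $\x\in K$.
A weak limit of the corresponding time averages is then an invariant measure with $C_\mu\leq0$.
So, for an expanding set, the integral is positive on all of $K$ for some $\tau$, and iteration gives (\ref{uniform}).

\begin{thm}[One-to-one correspondence of invariant sets]
\label{thm-sets}
The projection $\Y\mapsto\x$ induces a bijection between the compact invariant sets $\K$ of the balance law and the expanding sets $K\subset\E$.
Its inverse is
\[
\K=\{U(\x)^{\Lambda/k}\x\mid\x\in K\},\qquad
U(\x)=\int_0^\infty\exp\Big(-k\int_0^\tau G(\varphi_\sigma\x)\,d\sigma\Big)d\tau .
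\]
The projection $\K\to K$ is a homeomorphism which conjugates the two flows, up to the time change $d\tau=U\,ds$.
\end{thm}

\begin{proof}
Let $K$ be expanding.
By (\ref{uniform}), $U$ is continuous and positive on $K$.
Differentiation shows that $u=U(\varphi_\tau\x)$ solves the second equation of (\ref{skew}).
Hence the graph of $U$ is a compact invariant set.
Any other solution $u$ over the same orbit differs from this one by a nonzero multiple of $\exp(k\int_0^\tau G)$, and is unbounded.
So the graph is the only compact invariant set projecting onto $K$.

Conversely, let $\K$ be compact and invariant.
On $\K$, the function $u$ lies between two positive constants, and
\begin{equation}
\label{cohom}
kG=\frac1u+\frac{d}{d\tau}\ln u .
\end{equation}
Integration gives (\ref{uniform}) on the projection of $\K$.
\end{proof}

At an equilibrium with $C_\ast=G(\x_\ast)>0$ we get $U=1/(kC_\ast)$, which is \cite[Theorem 3.5]{asym2}.

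\subsection{Correspondence of exponents and the stability gap}

Let $\mu$ be an ergodic measure on an expanding set $K$.
By (\ref{cohom}), $\int U^{-1}d\mu=kC_\mu$.
Thus the lift $\nu$ of $(kC_\mu U)^{-1}\mu$ to $\K$ is an ergodic probability measure of the balance law, and all such measures on $\K$ arise in this way.
Lyapunov exponents are always counted with multiplicity.

\begin{thm}
\label{thm-exponents}
\begin{enumerate}
\item Let $\Y_0$ be a root and $\x_\ast$ its projection.
Then $A$ fixes $\Lambda\Y_0$, and the map induced by $A$ on $\R^n/\R\Lambda\Y_0$ is similar to $Dg_\E(\x_\ast)/(kC_\ast)$.
\item Let $\lambda_1,\ldots,\lambda_{n-1}$ be the Lyapunov exponents of $\mu$ for the horizon flow.
The exponents of $\nu$ for the balance law are
\[
\frac{\lambda_1}{kC_\mu},\ \ldots,\ \frac{\lambda_{n-1}}{kC_\mu},\ 1 .
\]
If $g$ is $C^1$ up to $\E$, the exponents of $\mu$ for $g$ are $\lambda_1,\ldots,\lambda_{n-1},-C_\mu$.
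In particular, $g$ has exactly one more negative exponent than the balance law.
\end{enumerate}
\end{thm}

\begin{proof}
The linearization of (\ref{skew}) leaves the $u$-direction invariant and acts on it by $\dot v=kGv$.
On the quotient, it acts as the linearized horizon flow.
At a root, $A$ is $1/(kC_\ast)$ times this linearization, and the $u$-direction is spanned by $\Lambda\Y_0$.
This proves the first statement.

The Lyapunov spectrum of a linear cocycle is the union of the spectra on an invariant subbundle and on the quotient.
Hence (\ref{skew}) has the exponents $\lambda_1,\ldots,\lambda_{n-1},kC_\mu$.
In the same way, the invariance of $T\E$ and (\ref{normal}) give the exponents of $g$.

It remains to show that the time change divides all exponents by $kC_\mu$.
If $\nu$ is concentrated at a root, this was seen above.
Otherwise $F\neq0$ almost everywhere, and both linearized flows preserve the line spanned by $F$.
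The exponent on this line is $0$ in both times, by recurrence.
At corresponding times the two linearized flows differ by a map with range in this line, so they agree on the quotient.
Finally, $s/\tau\to\int U^{-1}d\mu=kC_\mu$ almost everywhere, by the ergodic theorem.
\end{proof}

\section{Criteria for the existence of blow-up}
\label{sec-exist}

\subsection{A fixed point lemma}

We have no control of the derivatives of $R$, so we use compactness in place of a contraction.
Below, $\dim$ is the covering dimension.

Let $X(s)$ be a fundamental matrix of a linear system $\xi'=B(s)\xi$ with continuous coefficients on $J=[T,\infty)$.
For a constant projection $P$, put
\[
\Gamma(s,\sigma)=\begin{cases}
X(s)PX(\sigma)^{-1}&(\sigma\leq s),\\
-X(s)(I-P)X(\sigma)^{-1}&(\sigma>s).
\end{cases}
\]
Spaces of continuous functions on $J$ carry the topology of locally uniform convergence.

\begin{lem}
\label{lem-fixed}
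Let $\rho,\psi$ be positive continuous functions on $J$ with
\[
\int_T^\infty|\Gamma(s,\sigma)|\psi(\sigma)\,d\sigma\leq\tfrac12\rho(s).
\]
Let $\B=\{\xi\in C(J)\mid|\xi|\leq\rho\}$, and let $\N:\B\to C(J)$ be continuous with $|\N\xi|\leq\psi$.
Let $h_1,\ldots,h_j$ $(j\geq0)$ be independent solutions of the linear system which are $O(\rho)$.
Then there is a nonempty compact set $Z\subset\B$ of solutions of $\xi'=B(s)\xi+\N\xi$ with $\dim(Z\times[-1,1])\geq j+1$.
Each $\xi\in Z$ has the form
\begin{equation}
\label{LP}
\xi(s)=\sum_{i=1}^ja_ih_i(s)+\int_T^\infty\Gamma(s,\sigma)(\N\xi)(\sigma)\,d\sigma .
\end{equation}
\end{lem}

\begin{proof}
Rescale the $h_i$ so that $\sum|h_i|\leq\rho/2$.
For $a$ in the cube $D=[-1,1]^{j+1}$, let $\mathcal T(\xi,a)$ be the right-hand side of (\ref{LP}), which does not involve $a_{j+1}$.
Then $\zeta=\mathcal T(\xi,a)$ lies in $\B$ and solves $\zeta'=B\zeta+\N\xi$.
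So $\mathcal T$ has relatively compact image by the Arzel\`a--Ascoli theorem.
It is continuous by dominated convergence.
By the Schauder--Tychonoff theorem, the compact set
\[
Z'=\{(\xi,a)\in\B\times D\mid\mathcal T(\xi,a)=\xi\}
\]
is nonempty.
Let $Z$ be its projection to $\B$.
Since $\xi$ determines $a_1,\ldots,a_j$, the set $Z'$ is homeomorphic to $Z\times[-1,1]$.

Suppose that $\dim Z'\leq j$.
Then every continuous map from a closed subset of $Z'$ to $S^j$ extends to $Z'$ \cite[Theorem VI 4]{HW1941}.
So there is a continuous $\pi:Z'\to\partial D$ with $\pi(\xi,a)=a$ whenever $a\in\partial D$.
Extend $\pi$ to a continuous map $\B\times D\to D$ by Tietze's theorem.
The map $(\mathcal T,-\pi)$ has a fixed point $(\xi,a)$, again by the Schauder--Tychonoff theorem.
This point lies in $Z'$, so $a=-\pi(\xi,a)\in\partial D$.
Hence $a=-a$, which is impossible on $\partial D$.
\end{proof}

\subsection{General invariant sets}

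The system $\xi'=B(s)\xi$ is \emph{regular} if it has a fundamental matrix $X$, with columns $X_i$, such that
\[
\lim_{s\to\infty}\frac1s\ln|X_i(s)|=\lambda_i\in\R,\qquad
\lim_{s\to\infty}\frac1s\ln|\det X(s)|=\sum_i\lambda_i .
\]
We use Oseledets' theorem in the following form \cite{Oseledets1968,BP2002}.
If $B(s)$ is a bounded continuous matrix function evaluated along the orbits of a flow with an ergodic probability measure, then the system is regular for almost every orbit, and the $\lambda_i$ are the Lyapunov exponents of the measure.

\begin{lem}
\label{lem-regular}
Let $\xi'=B(s)\xi$ be regular.
Let $N$ be continuous, with $|N(s,\xi)|\leq C(|\xi|^2+e^{-\epsilon s})$ for small $\xi$ and large $s$, and let $0<\delta<\epsilon$.
For large $T$, Lemma \ref{lem-fixed} applies with $(\N\xi)(s)=N(s,\xi(s))$, $\rho(s)=e^{-\delta s}$ and $j=\sharp\{i\mid\lambda_i<-\delta\}$.
\end{lem}

\begin{proof}
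Choose $\delta'\in(\delta,\min\{2\delta,\epsilon\})$ and $\eta\in(0,(\delta'-\delta)/2)$ such that $\eta-\delta'\neq\lambda_i$ for all $i$.
Let $X^i$ be the rows of $X^{-1}$.
By Cramer's rule and Hadamard's inequality, $|X^i|\leq|\det X|^{-1}\prod_{l\neq i}|X_l|$.
Therefore
\[
|X_i(s)|\leq Ce^{(\lambda_i+\eta)s},\qquad |X^i(\sigma)|\leq Ce^{(-\lambda_i+\eta)\sigma}.
\]
Let $P$ be the projection onto the coordinates with $\lambda_i<\eta-\delta'$, and let $\psi(\sigma)=e^{-\delta'\sigma}$.
The function $e^{(-\lambda_i+\eta-\delta')\sigma}$ is integrated over $[T,s]$ when it increases, and over $[s,\infty)$ when it decreases.
Hence
\[
\int_T^\infty|\Gamma(s,\sigma)|\psi(\sigma)\,d\sigma\leq Ce^{(2\eta-\delta')s},
\]
with $C$ independent of $T$.
For large $T$ this is at most $\rho(s)/2$, and also $|\N\xi|\leq C(e^{-2\delta s}+e^{-\epsilon s})\leq\psi$ on $\B$.
The columns with $\lambda_i<-\delta$ serve as $h_1,\ldots,h_j$.
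\end{proof}

\begin{thm}[Blow-up from an invariant measure]
\label{thm-power}
Let $f\in\Q(e^{-\epsilon\ell})$, and let $\nu$ be an ergodic probability measure on a compact invariant set of the balance law.
For $\nu$-almost every solution $\Y_\ast(s)$ and every $\delta\in(0,\epsilon/k)$, the system (\ref{ODE}) has a type-I blow-up solution with
\begin{equation}
\label{profile}
\y(t)=\theta(t)^{-\Lambda/k}\left\{\Y_\ast(-\ln\theta(t))+O(\theta(t)^\delta)\right\}.
\end{equation}
If $\nu$ has $n_s$ negative exponents and $\delta$ is small, the initial points of such solutions contain a compact set of dimension at least $n_s+1$.
\end{thm}

\begin{proof}
Put $\Y=\Y_\ast+\xi$ in (\ref{rescaled}).
Since $F$ is $C^2$, (\ref{R}) gives
\[
\xi'=DF(\Y_\ast(s))\xi+N(s,\xi),\qquad |N(s,\xi)|\leq C(|\xi|^2+e^{-\epsilon s/k}).
\]
The linear part is regular for almost every $\Y_\ast$.
Lemma \ref{lem-regular} yields a set $Z$ of solutions, each of which gives (\ref{profile}).
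For small $\delta$ we have $j=n_s$.

Consider the continuous map
\begin{equation}
\label{embedding}
Z\times[T,T+1]\ni(\xi,s)\longmapsto e^{s\Lambda/k}(\Y_\ast(s)+\xi(s))\in\R^n .
\end{equation}
The solution of (\ref{ODE}) starting at the image point blows up after the time $e^{-s}$.
So the image point determines $s$, and then it determines $\xi$ by uniqueness of solutions.
Thus (\ref{embedding}) embeds a compact set of dimension at least $n_s+1$.
\end{proof}

If type I is not required, a single measure on the horizon is enough.
Its support need not be expanding.

\begin{thm}
\label{thm-anytype}
Let $\omega$ be a power rate.
If the horizon flow has a compactly supported ergodic measure $\mu$ with $C_\mu>0$, then (\ref{ODE}) has a blow-up solution with $p(\y(t))=\theta(t)^{-1/k+o(1)}$.
If $\E$ is compact and $C_\mu<0$ for every ergodic $\mu$, then all solutions are bounded in forward time.
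\end{thm}

\begin{proof}
Replacing $\tilde f$ by $f_{\alpha,k}(\x)$ in (\ref{polar}) gives a $C^2$ vector field independent of $\ell$.
For $\x_0$ in the support of $\mu$, it has the solution $\x_\ast(\tau)=\varphi_\tau\x_0$, $\ell_\ast(\tau)=\int_0^\tau G(\x_\ast)\,d\sigma$.
For $\mu$-almost every $\x_0$, the variational equation along this solution is regular, and $\ell_\ast(\tau)/\tau\to C_\mu$.
In a small tube around this solution, the omitted terms are $O(e^{-\epsilon\ell})=O(e^{-\epsilon C_\mu\tau/2})$.

By Lemma \ref{lem-regular}, (\ref{polar}) has a solution with $(\x-\x_\ast,\ell-\ell_\ast)\to0$.
Since $p(\x)$ is conserved, $p(\x)=1$.
Thus $\ln p(\y)=\ell\sim C_\mu\tau$.
Moreover, $\theta=\int_\tau^\infty e^{-k\ell}d\sigma$ is finite, with $\ln\theta\sim-kC_\mu\tau$.
This proves the first statement.

Now let $\E$ be compact, and let a solution be unbounded in forward time.
For each large $L$, it has a segment on which $\ell\geq L$ and $\ell$ passes from $L$ to $2L$.
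The $\tau$-lengths of these segments tend to infinity, because $\dot\ell$ is bounded.
On the segments, $\dot\x-g_\E(\x)$ and $\dot\ell-G(\x)$ tend to $0$ uniformly as $L\to\infty$.
Hence a weak limit of the time averages of $\x$ is an invariant measure with $\int G\geq0$.
One of its ergodic components has $C_\mu\geq0$.
\end{proof}

\subsection{Stationary and periodic blow-up}

For a root of the balance law, let $m$ be the size of the largest Jordan block of $A$ with eigenvalue on $i\R$.
For a periodic orbit, let $m$ be the size of the largest Jordan block of the linearized Poincar\'e map with eigenvalue on the unit circle.
In the hyperbolic case, put $m=0$.

We always have $m\leq n-1$.
Indeed, $1$ is an eigenvalue of $A$, and a Poincar\'e section has dimension $n-1$.

\begin{lem}
\label{lem-constant}
Let $B$ be a constant matrix with $n_s$ stable eigenvalues, whose largest Jordan block on $i\R$ has size $m\geq0$.
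Suppose that, for each large $T$, a continuous operator $\N$ is given on $\{\xi\in C(J)\mid|\xi|\leq b_0\}$, with
\[
|(\N\xi)(s)|\leq C_0|\xi(s)|^2+\eta(s)s^{-2m}.
\]
Here $\eta(s)\to0$, and $b_0,C_0,\eta$ do not depend on $T$.
Then Lemma \ref{lem-fixed} applies for large $T$ with $j=n_s$, and every $\xi\in Z$ is $o(s^{-m})$.
\end{lem}

\begin{proof}
Let $X(s)=e^{sB}$, and let $P$ be the stable spectral projection.
For some $\gamma>0$ and all $s,\sigma\geq1$, we have
\[
|\Gamma(s,\sigma)|\leq Ce^{-\gamma|s-\sigma|}+C\sigma^{m-1},
\]
where the last term is present only if $m\geq1$ and $\sigma>s$.
Consequently,
\begin{equation}
\label{Green}
\int_1^\infty|\Gamma(s,\sigma)|\sigma^{-2m}d\sigma\leq C_1s^{-m}\qquad(s\geq1).
\end{equation}
Choose $b\in(0,b_0]$ with $4C_0C_1b\leq1$, and then $T\geq1$ with $4C_1\eta\leq b$ on $J$.
The hypotheses of Lemma \ref{lem-fixed} hold with
\[
\rho(s)=bs^{-m},\qquad\psi(s)=\frac{b}{2C_1}s^{-2m},
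\]
and with a basis $h_1,\ldots,h_{n_s}$ of exponentially decaying solutions.

For $\xi\in Z$, put $L=\limsup_{s\to\infty}s^m|\xi(s)|\leq b$.
In (\ref{LP}), the $h_i$ and the integral over any fixed bounded interval decay exponentially.
So (\ref{Green}) gives $L\leq C_0C_1L^2\leq L/4$, and $L=0$.
\end{proof}

\begin{thm}[Logarithmic decay]
\label{thm-log}
Let $\K$ be a root or a periodic orbit of the balance law, and suppose that $\omega(\ell)=o(\ell^{-2m})$.
Then (\ref{ODE}) has a type-I blow-up solution with limit set $\K$, and
\[
{\rm dist}\left(\theta(t)^{\Lambda/k}\y(t),\K\right)=o\left(|\ln\theta(t)|^{-m}\right).
\]
If $\K$ is a root and $A$ has $n_s$ stable eigenvalues, the initial points of such solutions contain a compact set of dimension at least $n_s+1$.
\end{thm}

\begin{proof}
By (\ref{R}), $R=o(s^{-2m})$ uniformly near $\K$.
For a root, put $\Y=\Y_0+\xi$ and apply Lemma \ref{lem-constant} with $B=A$.
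The bound on the dimension follows from the embedding (\ref{embedding}) with $\Y_\ast\equiv\Y_0$.

Now let $\K$ be the orbit of a nonconstant $S$-periodic solution $\Y_\ast$.
The normal bundle of $\K$ is trivial.
So there is a smooth $S$-periodic $n\times(n-1)$ matrix $E(\phi)$ whose columns complete $\Y_\ast'(\phi)$ to a basis.
In the tubular coordinates $\Y=\Y_\ast(\phi)+E(\phi)\xi$, the system (\ref{rescaled}) becomes
\[
\frac{d\phi}{ds}=1+O(|\xi|+|R|),\qquad
\frac{d\xi}{ds}=B_0(\phi)\xi+O(|\xi|^2+|R|).
\]
Here $B_0$ is $S$-periodic, and its monodromy matrix is the linearized Poincar\'e map.

Take $\phi$ as the independent variable, and make a real $2S$-periodic Floquet change of $\xi$.
For $|\xi|\leq b_0$ small and $s$ large, we obtain
\[
\frac{ds}{d\phi}=H(\phi,\xi,s)\in[\tfrac12,2],\qquad
\frac{d\xi}{d\phi}=B\xi+N(\phi,\xi,s),
\]
where $B$ is constant, $H$ is $C^1$, and $|N|\leq C|\xi|^2+C\omega(s/2k)$.
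The matrix $e^{2SB}$ is similar to the square of the monodromy matrix.
Hence the largest Jordan block of $B$ on $i\R$ has size $m$.

Given a continuous function $\xi$ on $[T,\infty)$ with $|\xi|\leq b_0$, let $s_\xi(\phi)$ solve the first equation with $s_\xi(T)=T$.
It depends continuously on $\xi$, and $\phi/2\leq s_\xi(\phi)\leq2\phi$.
Thus $(\N\xi)(\phi)=N(\phi,\xi(\phi),s_\xi(\phi))$ satisfies the hypotheses of Lemma \ref{lem-constant}.
We get a solution with $\xi=o(\phi^{-m})=o(s^{-m})$.
Since $\phi\to\infty$, its limit set is all of $\K$.
\end{proof}

\begin{rem}\rm
When $m=0$, any rate is allowed.
In this case the proof uses only that the nonlinear term of the balance law is $o(|\xi|)$, so $f_{\alpha,k}\in C^1(\Omega)$ suffices.
Hence \cite[Theorem 3.21]{asym2} remains true if \emph{either} of its two hypotheses, hyperbolicity or Assumption 3.9, is dropped; in the first case we use $f_{\alpha,k}\in C^2(\Omega)$.
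For $m\geq1$, Proposition \ref{prop-Jordan} shows that they cannot both be dropped.
\end{rem}

\subsection{The complete criterion}

A \emph{minimal set} is a compact invariant set containing no smaller one.

\begin{thm}[Main theorem]
\label{thm-main}
Fix $n\geq1$, $\alpha$, $k$ and a rate $\omega$.
The following statements are equivalent.
\begin{enumerate}
\item[(a)] The rate $\omega$ satisfies (\ref{threshold}).
\item[(b)] For every $f\in\Q(\omega)$, each minimal set of the balance law is the limit set of a type-I blow-up solution of (\ref{ODE}).
\item[(c)] For every $f\in\Q(\omega)$, the system (\ref{ODE}) has a type-I blow-up solution if and only if the balance law has a compact invariant set, that is, if and only if the horizon has an expanding set.
\item[(d)] For every $C^\infty$ field $f\in\Q(\omega)$ whose balance law has a compact invariant set, (\ref{ODE}) has an unbounded solution.
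\end{enumerate}
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b).
Let $\K$ be minimal.
If $n\geq4$, apply Theorem \ref{thm-power} to an ergodic measure on $\K$.
The resulting solution has the same limit set as $\Y_\ast$, which is $\K$ by minimality.

Let $n\leq3$.
By Theorem \ref{thm-sets}, $\K$ projects homeomorphically onto a minimal set of the horizon flow.
Since $\E$ is an open subset of a sphere of dimension at most two, this set is an equilibrium or a periodic orbit, by the Poincar\'e--Bendixson theorem.
Hence so is $\K$.
As $m\leq n-1$, Theorem \ref{thm-log} applies.

(b)$\Rightarrow$(c).
Every compact invariant set contains a minimal set.
The remaining assertions are Lemma \ref{lem-limit} and Theorem \ref{thm-sets}.

(c)$\Rightarrow$(d) is immediate.

(d)$\Rightarrow$(a).
For $n=1$, every rate satisfies (\ref{threshold}).
If (\ref{threshold}) fails and $n\in\{2,3\}$, Proposition \ref{prop-Jordan} below, with $m=n-1$, contradicts (d).
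If it fails and $n\geq4$, Proposition \ref{prop-torus} does.
\end{proof}

\section{Examples and optimality}
\label{sec-ex}

In Sections \ref{sec-constr}--\ref{sec-every}, $\alpha$ and $k$ are arbitrary and $n\geq2$.
Averaging $\omega(\ell+\sigma)$ against a smooth probability density supported in $0<\sigma<1$ gives a smooth rate between $\omega(\ell+1)$ and $\omega(\ell)$.
This preserves the hypotheses of Propositions \ref{prop-Jordan} and \ref{prop-torus}, so we assume that $\omega$ is smooth.

\subsection{Prescribing the dynamics near the horizon}
\label{sec-constr}

\begin{lem}
\label{lem-realize}
Let $M$ be diffeomorphic to an open subset of $\R^{n-1}$, and identify it with an open subset of $\E$.
Let $V,W$ be smooth vector fields on $M$, and let $K$ be a compact invariant set of $V$.
There is a $C^\infty$ field $f\in\Q(\omega)$ with the following properties.
\begin{enumerate}
\item Near $K$, we have $g_\E=V$ and $G=1$.
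In particular, $K$ is expanding.
\item Every unbounded solution of (\ref{ODE}) has the form $\y=e^{\ell\Lambda}\x(\ell)$, where $\x(\ell)$ stays in a compact subset of $M$ and solves
\begin{equation}
\label{model}
\frac{d\x}{d\ell}=V(\x)+\omega(\ell)W(\x)
\end{equation}
for all large $\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a smooth $\chi\geq0$ with compact support in $M$, equal to $1$ near $K$.
Take a smooth $\chi_0\geq0$ with $\chi_0(\ell)=0$ for $\ell\leq1$ and $\chi_0(\ell)=1$ for $\ell\geq2$.
For $\x\in M$, define
\begin{align*}
f_{\alpha,k}(e^{\ell\Lambda}\x)&=\chi(\x)\,e^{\ell(kI+\Lambda)}\{\Lambda\x+V(\x)\},\\
f(e^{\ell\Lambda}\x)&=\chi_0(\ell)\chi(\x)\,e^{\ell(kI+\Lambda)}\{\Lambda\x+V(\x)+\omega(\ell)W(\x)\},
\end{align*}
and let both vanish elsewhere.
Then $f\in\Q(\omega)$, $G=\chi$ and $g_\E=\chi V$.

A nonconstant solution never meets a zero of $f$, so it stays in $\{\chi_0\chi>0\}$.
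There $d\ell/dt=\chi_0\chi e^{k\ell}>0$, and (\ref{model}) holds.
Since $\x$ remains in the support of $\chi$, the solution is unbounded only if $\ell\to\infty$.
\end{proof}

\subsection{A neutral Jordan block}

\begin{prop}
\label{prop-Jordan}
Let $1\leq m\leq n-1$, and suppose that $\omega(\ell)$ is not $o(\ell^{-2m})$.
There is a $C^\infty$ field $f\in\Q(\omega)$ whose balance law has a root with largest neutral Jordan block of size $m$, and for which all solutions of (\ref{ODE}) are bounded.
\end{prop}

\begin{proof}
On $M=\R^m\times\R^{n-1-m}$, with coordinates $(w_1,\ldots,w_m,v)$, take
\[
V=(w_2,\ldots,w_m,w_1^2,-v),\qquad W=\Theta\,\partial_{w_m},\qquad K=\{0\},
\]
where $\Theta>0$ is chosen below.
By Theorems \ref{thm-sets} and \ref{thm-exponents}, the field of Lemma \ref{lem-realize} has a root of the required kind.
An unbounded solution would give a solution $w=w_1$ of
\[
w^{(m)}=w^2+\Theta\omega(\ell)
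\]
on a half-line.

We exclude this by the test function method \cite{MP2001}.
Let $\zeta=\zeta_0^{2m}$, where $\zeta_0\geq0$ is smooth, nonzero and supported in $[1/2,1]$.
Then $|\zeta^{(m)}|^2\leq C\zeta$.
For large $T$, multiply the equation by $\zeta_T(\ell)=\zeta(\ell/T)$ and integrate by parts:
\[
\Theta\int\omega\zeta_T\,d\ell
=\int\left\{(-1)^mw\zeta_T^{(m)}-w^2\zeta_T\right\}d\ell
\leq\int_{\zeta_T>0}\frac{|\zeta_T^{(m)}|^2}{4\zeta_T}\,d\ell\leq CT^{1-2m}.
\]
The left-hand side is at least $\Theta\omega(T)T\int\zeta$.
So $\Theta T^{2m}\omega(T)\leq C_m$ for all large $T$, where $C_m$ depends only on $m$.
This is false if we choose $\Theta$ with $\Theta\limsup_{T\to\infty}T^{2m}\omega(T)>C_m$.
\end{proof}

For $m\leq n-2$, replacing one $v$-coordinate by an angle rotating at unit speed gives the same conclusion for a periodic orbit.

\subsection{An invariant torus}

In the next two examples, a long contraction followed by a long expansion amplifies the residual term.

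\begin{lem}
\label{lem-valley}
Let $w'=b'(\ell)w+\omega(\ell)$ on $[\ell_0,\ell_2]$, with $|b'|\leq L$ and $|w|\leq w_0$.
Suppose that $\ell_0\leq\ell_1\leq\ell_2-1$ and $\min\{b(\ell_0),b(\ell_2)\}\geq b(\ell_1)+D$.
Then
\[
\omega(\ell_1+1)\leq2w_0e^{L-D}.
\]
\end{lem}

\begin{proof}
Since $(e^{-b}w)'=e^{-b}\omega>0$, we have
\[
\omega(\ell_1+1)e^{-b(\ell_1)-L}\leq\int_{\ell_0}^{\ell_2}e^{-b}\omega\,d\ell
=\left[e^{-b}w\right]_{\ell_0}^{\ell_2}\leq2w_0e^{-b(\ell_1)-D}.\qedhere
\]
\end{proof}

\begin{prop}
\label{prop-torus}
Let $n\geq4$, and suppose that $\omega$ is not a power rate.
There is a $C^\infty$ field $f\in\Q(\omega)$ whose balance law has an invariant two-torus, and for which all solutions of (\ref{ODE}) are bounded.
\end{prop}

\begin{proof}
Let $M=(\R/2\pi\mathbb Z)^2\times\R\times\R^{n-4}$, with coordinates $(\vartheta,w,v)$.
It is diffeomorphic to an open subset of $\R^{n-1}$.
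We apply Lemma \ref{lem-realize} with
\[
V=\partial_{\vartheta_1}+\gamma\,\partial_{\vartheta_2}+a(\vartheta)w\,\partial_w,\qquad
W=\partial_w,\qquad K=\{w=0,\ v=0\}.
\]
It suffices to find $\gamma$ and $a$ such that, along every orbit $\vartheta(\ell)$, the equation
\begin{equation}
\label{scalar}
w'=a(\vartheta(\ell))w+\omega(\ell)
\end{equation}
has no bounded solution on a half-line $[\ell_\ast,\infty)$.
We use a small-divisor construction of the kind found in \cite{Furstenberg1961}.

\emph{Construction.}
Put $I_0=[0,1]$ and $q_0=0$.
At step $j\geq1$, choose a fraction $l_j/q_j$ in the interior of $I_{j-1}$ with $q_j\geq q_{j-1}+3$, and put $a_j=e^{-q_j}$.
Since $\omega$ is not a power rate, there are arbitrarily large $T_j$ with
\begin{equation}
\label{slow}
\omega(T_j)\geq e^{-a_jT_j/(32\pi)}.
\end{equation}
Take $T_j$ so large that, in addition,
\begin{gather*}
a_jT_j\geq j+8\sum_{i<j}a_iT_i,\\
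I_j:=\left\{\gamma\ \Big|\ \frac{8\pi}{T_j}\leq q_j\gamma-l_j\leq\frac{16\pi}{T_j}\right\}\subset I_{j-1}.
\end{gather*}
Let $\gamma\in\bigcap_jI_j$, put $\beta_j=q_j\gamma-l_j$, and define
\[
a(\vartheta)=\sum_{j\geq1}a_j\cos(q_j\vartheta_2-l_j\vartheta_1).
\]
This function is smooth and $|a|\leq1$.
Moreover, $\sum_{i>j}a_i\leq a_j/(e^3-1)\leq a_j/(2\pi)$.

\emph{Absence of bounded solutions.}
Along an orbit, $a(\vartheta(\ell))=\sum_ia_i\cos(\beta_i\ell+\phi_i)$ for some phases $\phi_i$.
Let $b$ be a primitive of this function.
The period $2\pi/\beta_j$ is at most $T_j/4$.
Hence $[T_j/2,T_j]$ contains a consecutive maximum, minimum and maximum $\ell_0<\ell_1<\ell_2$ of $\sin(\beta_j\ell+\phi_j)$.
Their spacing is $\pi/\beta_j\geq T_j/16$.

Consider either of the differences $b(\ell_0)-b(\ell_1)$ and $b(\ell_2)-b(\ell_1)$.
The $j$-th term contributes $2a_j/\beta_j$.
The later terms contribute, in absolute value, at most
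\[
\frac{\pi}{\beta_j}\sum_{i>j}a_i\leq\frac{a_j}{2\beta_j}.
\]
The earlier terms contribute at most
\[
\sum_{i<j}\frac{2a_i}{\beta_i}\leq\sum_{i<j}\frac{a_iT_i}{4\pi}\leq\frac{a_jT_j}{32\pi}\leq\frac{a_j}{2\beta_j}.
\]
So both differences are at least $a_j/\beta_j\geq a_jT_j/(16\pi)$.

If (\ref{scalar}) had a solution with $|w|\leq w_0$ on a half-line, Lemma \ref{lem-valley} would give
\[
\omega(T_j)\leq2w_0\,e^{1-a_jT_j/(16\pi)}
\]
for all large $j$.
This contradicts (\ref{slow}), because $a_jT_j\to\infty$.
\end{proof}

\subsection{A solution of the balance law which is not a profile}
\label{sec-every}

The next example adapts Perron's irregular linear equation \cite{Perron1930}.

\begin{prop}
\label{prop-every}
Let $n\geq4$ and $\epsilon>0$.
There are a $C^\infty$ field $f\in\Q(e^{-\epsilon\ell})$ and a solution $\Y_\ast(s)$, $s\geq0$, of the balance law, with values in a compact subset of $\Omega$, such that no type-I blow-up solution has the same limit set as $\Y_\ast$.
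\end{prop}

\begin{proof}
On $M=(\R/2\pi\mathbb Z)\times\R^2\times\R^{n-4}$, with coordinates $(\phi,\eta,w,v)$, take
\[
V=\eta\,\partial_\phi-\eta^2\partial_\eta+2\epsilon w\sin\phi\,\partial_w,\qquad W=\partial_w,
\]
and let $K$ be the circle $\{\eta=w=0,\ v=0\}$.
Let $f$ be given by Lemma \ref{lem-realize}.
For large $\tau$, the curve $(\ln\tau,1/\tau,0,0)$ together with $u=1/k$ solves (\ref{skew}).
This gives a solution $\Y_\ast$ whose limit set projects onto all of $K$.

Now consider a bounded solution of (\ref{model}) on a half-line.
If $\eta\not\equiv0$, then $\eta=1/(\ell+c_1)>0$ and $\phi=\ln(\ell+c_1)+c_2$ for some constants $c_1,c_2$.
A primitive of $2\epsilon\sin\phi$ is
\[
b(\ell)=\sqrt2\,\epsilon(\ell+c_1)\sin(\phi-\pi/4).
\]
Let $\ell_0<\ell_1<\ell_2$ be the points where $\phi-\pi/4$ equals $(2j-1)\pi$, $(2j-\frac12)\pi$ and $2j\pi$.
For large $j$, Lemma \ref{lem-valley} gives $e^{-\epsilon\ell_1}\leq Ce^{-\sqrt2\epsilon\ell_1}$, which is false as $j\to\infty$.

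So $\eta\equiv0$, and $\phi$ is constant along every blow-up solution.
The limit set of such a solution cannot project onto $K$.
\end{proof}

\subsection{Chaotic and nonautonomous blow-up}

Let $V$ be a polynomial vector field of degree at most two on $\R^{n-1}$, for instance the Lorenz field.
In the spirit of \cite{EF}, consider
\[
w'=z^2V(w/z)+zw+l_1(w,z),\qquad z'=z^2+l_2(w,z),
\]
where $l_1,l_2$ are arbitrary affine maps.
This is a polynomial system with $\alpha=(1,\ldots,1)$, $k=1$ and $\omega(\ell)=e^{-\ell}$.
Its balance law leaves $\{z=1\}$ invariant and reduces there to $dw/ds=V(w)$.
Take any compactly supported ergodic measure of $V$, hyperbolic or not.
By Theorem \ref{thm-power}, for almost every orbit $w_\ast$ and every $\delta\in(0,1)$, there is a solution with
\[
(w,z)=\theta^{-1}\left\{(w_\ast(-\ln\theta),1)+O(\theta^\delta)\right\}.
\]

A nonautonomous system $\y'=f(t,\y)$ is covered by giving $t$ the weight $0$, as in \cite{MatNHIM,MatNonaut}.
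The equation $t'=1$ is then a residual term of relative size $r^{-k}$.
Suppose that the extended field belongs to $\Q(\omega)$ for a power rate.
By Theorems \ref{thm-power} and \ref{thm-main}, every compact invariant set of the balance law frozen at a time $t_\ast$ yields a type-I blow-up with $t_{\max}=t_\ast$.
Normal hyperbolicity is not needed.

\section*{Concluding Remarks}

For every asymptotically quasi-homogeneous polynomial system, and more generally under (\ref{threshold}), the existence of type-I blow-up depends only on the principal part.
The jump of the threshold between $n=3$ and $n=4$ occurs where the horizon first admits minimal sets other than equilibria and periodic orbits.
We close with two questions which are not settled here.

\subsection*{Individual principal parts}
The rates in Theorems \ref{thm-log} and \ref{thm-main} are optimal over the stated classes.
A particular principal part may tolerate a slower rate.
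The principal parts in our counterexamples are smooth on $\Omega$ but not polynomial.
We do not know whether a polynomial principal part can require a power rate.

\subsection*{Size of the set of blow-up solutions}
Theorems \ref{thm-power} and \ref{thm-log} extend the stability gap of \cite{asym2} as a lower bound $n_s+1$ for the dimension of the set of initial points.
In the presence of neutral directions, the exact dimension depends on nonlinear terms, and we have not determined it.

\end{document}
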